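# Persuasion with correlated states and limited communication capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender with commitment power persuades a receiver about many states through a noisy channel. Le Treust and Tomala solved this problem for independent states and left the correlated case open. We characterize the limit payoff for all finite-state Markov and hidden Markov chains and for all Bernoulli processes. In general, one mutual information constraint is not enough: the sender faces a separate constraint for each hidden regime that he keeps pooled. Unlike Shannon's theorems, the result does not extend to all ergodic processes. We construct a process with trivial tail for which the optimal payoff has no limit. Both results rest on a characterization valid for every prior: a channel acts as a cap on the ratio of posterior to prior.

## 1 Introduction

A sender who wants to influence many decisions seldom has time to discuss each one, and what he says may be garbled. Le Treust and Tomala (2019), henceforth LT, model this as Bayesian persuasion through a noisy channel. For i.i.d. states, they prove that the sender's payoff converges to the value of a concavification problem in which mutual information is bounded by capacity. Related decisions, however, usually have related states. LT end their paper by asking for the optimal payoff under Markov chains and more general processes, and for the best use of correlation.

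Correlation makes states cheaper to describe. It also makes them harder to hide, since what is said about one state is evidence about the others. In source coding only the first effect matters, and the mutual information formula extends to all stationary ergodic sources. In persuasion, the second effect changes the answer.

We first characterize the limit payoff for every finite-state hidden Markov chain and every Bernoulli process. A chain may contain a *regime*, such as a recurrent class or a phase, which is drawn once and governs the whole sequence. The sender chooses what to reveal about the regime, which uses no capacity in the limit. He then describes the states with messages that have the same distribution in all the regimes he has pooled. The information constraint must hold in each of these regimes separately. For an irreducible chain with positive entropy, a single constraint gives the right value for all payoffs and capacities if and only if the chain is aperiodic.

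Next, we show that no formula for the limit payoff can cover all ergodic processes, because the limit may not exist, even when the process is mixing of all orders. What holds for every prior is a finite-sample statement: the channel is equivalent to a bound on each posterior separately.

Finally, we show that correlation is worth at most an increase in capacity equal to the redundancy of the process. Under weak dependence this bound is attained, by moving all the correlation from the states to the messages.

### 1.1 Motivating example

Consider the firm of LT. It has $n$ projects, each good with probability $1/2$, and it can send $n/2$ binary messages. Investors fund a project when they believe it is good with probability above $7/8$. With independent projects, the best expected share of funded projects tends to about $0.519$. With unlimited messages it is $4/7$.

Now let quality follow a Markov chain that switches between consecutive projects with probability $\alpha$. Section 4 proves the following, where $H$ denotes entropy.

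- If $0<\alpha\le0.11$, the share tends to $4/7$.
- If $0.4\le\alpha\le0.6$, it tends to the number $\lambda$ that solves, with $p_0<1/2$,
$$\tfrac78\lambda+(1-\lambda)p_0=\tfrac12,\qquad \lambda H(\tfrac78)+(1-\lambda)H(p_0)=H(\alpha)-\tfrac12. \tag{1}$$
This is about $0.53$ at both ends. Mild negative correlation helps exactly as much as mild positive correlation.
- If $\alpha\ge0.95$, the share is eventually below $0.517$, even with unlimited messages.

### 1.2 Related literature

Concavification and nonrevealing strategies come from Aumann and Maschler (1995) and Kamenica and Gentzkow (2011). The sequels to LT on side information and on other forms of commitment keep i.i.d. states (Le Treust and Tomala, 2019b, 2020). Ely (2017), Renault, Solan and Vieille (2017) and Lehrer and Shaiderman (2021) study Markov states in real time, without a capacity constraint.

With aligned preferences our problem is one of source coding, solved for ergodic sources in Berger (1971). For nonergodic mixtures, the worst component determines the rate (Han, 2003). Our separate constraints resemble this rule, but they bind even for an ergodic chain whose regimes all have the same entropy.

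Several of our tools are known. The coding argument is soft covering (Wyner, 1975; Han and Verdú, 1993; Cuff, 2013), which Schieler and Cuff (2014) use to control an adversary's beliefs. The converse uses Wolfowitz's strong converse argument (Gallager, 1968). Approximation in Ornstein's distance follows Gray, Neuhoff and Shields (1975) and Shields (1979). The deconvolution in Section 3.3 is the idea behind Gray's (1970) rate-distortion formula for Markov sources. Our counterexample combines the random shifts of Ornstein and Shields (1973), the irregular spacers of Ornstein (1972) and the sign patterns of Keane (1968).

Section 2 presents the model and Section 3 the results. Section 4 treats the example, Section 5 constructs the counterexample, and Section 6 concludes. Proofs are in the Appendix.

## 2 Model

### 2.1 The persuasion problem

There are finite sets $\Omega$ of states and $A$ of actions, and payoffs $u_S,u_R:\Omega\times A\to\mathbb R$. States follow a process $\mu$, and $\mu^n$ is the law of $\omega^n=(\omega_1,\dots,\omega_n)$. The channel $Q:X\to\Delta(Y)$ has finite alphabets and capacity $C>0$.

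The sender commits to a strategy $\sigma:\Omega^n\to\Delta(X^k)$. The receiver observes the output $y^k$ of $k$ independent channel uses and chooses $n$ actions. Payoffs are averaged over the $n$ problems. Throughout, $k/n\to r\in(0,\infty)$, and $c=rC$ is the capacity per problem.

Logarithms are in base 2. We write $\|\cdot\|$ for total variation distance, and Lipschitz constants refer to it. The fraction of coordinates at which two sequences differ is $d$. Ornstein's distance $\bar d$ between two laws on $\Omega^n$ is the minimum of $\mathbb E\,d$ over their couplings.

### 2.2 Optimal robust payoff

Let $u^*_S(\nu)$ be the sender's expected payoff at belief $\nu\in\Delta(\Omega)$ when the receiver plays the best reply that is worst for the sender. For bounded $f:\Delta(\Omega)\to\mathbb R$, put
$$U_n(f)=\sup_\sigma\ \mathbb E\,\frac1n\sum_{t=1}^n f\big(\mathbb P(\omega_t=\cdot\mid y^k)\big).$$
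The receiver's problem separates across $t$, so $U_n(u_S^*)$ is the *optimal robust payoff* of LT.

We say that a statement holds for *generic payoffs* if, for every pair $(u_S,u_R)$, it holds for $(u_S,u_R+su_S)$ for all but countably many real $s$.

### 2.3 Optimal splitting problem with one constraint per regime

Consider a finite set $\Theta$ of regimes, a distribution $\pi$ on $\Theta$ with full support, processes $(\mu_\theta)_{\theta\in\Theta}$, and an integer $p\ge1$. For $\ell$ a multiple of $p$, draw $\theta$ from $\pi$ and concatenate independent blocks with law $\mu_\theta^\ell$. Let $\mu^{n,\ell}$ be the law of the first $n$ terms, and set
$$e_\ell=\limsup_n\bar d(\mu^n,\mu^{n,\ell}).$$

**Definition 2.1.** The process $\mu$ is *decomposable* if these data can be chosen so that $e_\ell\to0$ along the multiples of $p$.

A *Bernoulli process* is a stationary function of a two-sided i.i.d. sequence. A *hidden Markov chain* is a function of a finite-state Markov chain, with any initial distribution.

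**Lemma 2.2.** *Bernoulli processes are decomposable with one regime. Hidden Markov chains are decomposable with $e_\ell=O(1/\ell)$. Their regimes are the cyclic subclasses of the recurrent classes of the underlying chain.*

**Definition 2.3.** A *pooling scheme* of length $\ell$ consists of finitely many probability weights $\lambda_m$ and beliefs $\nu_{\theta,m}\in\Delta(\Omega^\ell)$ such that, for **every** $\theta$,
$$\sum_m\lambda_m\nu_{\theta,m}=\mu_\theta^\ell,\qquad H(\mu_\theta^\ell)-\sum_m\lambda_mH(\nu_{\theta,m})\le\ell c. \tag{2}$$
Let $\nu_{\theta,m,t}$ be the $t$-th marginal of $\nu_{\theta,m}$. For $\pi'\in\Delta(\Theta)$, take the supremum over pooling schemes:
$$W_\ell(\pi')=\sup\ \sum_m\lambda_m\,\frac1\ell\sum_{t=1}^\ell f\Big(\sum_\theta\pi'(\theta)\nu_{\theta,m,t}\Big).$$
The value of the splitting problem is $V_\ell(f,c)=(\operatorname{cav}W_\ell)(\pi)$, where cav denotes the concave closure.

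The weights $\lambda_m$ do not depend on $\theta$, so the message says nothing about the regime. Disclosure about the regime is captured by the concave closure. By Carathéodory's theorem, $V_\ell$ is a finite-dimensional program. With one regime and $\ell=1$, it is the program of LT.

## 3 Results

### 3.1 The main result

A *K-process* is a stationary process whose remote past $\bigcap_t\sigma(\omega_s:s\le-t)$ is trivial. Such processes are ergodic and mixing of all orders, and they include the Bernoulli processes.

**Theorem 3.1.**

1. *Let $\mu$ be decomposable. For every continuous $f$, both limits below exist and*
$$\lim_{n\to\infty}U_n(f)=\lim_{\ell\to\infty}V_\ell(f,c).$$
*If $f$ is $L$-Lipschitz, this value is within $Le_\ell$ of $V_\ell(f,c)$. For generic payoffs, the equality also holds for $f=u_S^*$.*

2. *There are a K-process with finitely many states and a nonempty open set of payoffs such that, for every $c\in[0.8,0.9]$, the optimal robust payoff $U_n(u_S^*)$ does not converge.*

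#### 3.1.1 Sketch of proof

**First point.** The sender can simulate a process that is close to the true one in $\bar d$ and persuade about the simulated states. The receiver's beliefs change little, so it suffices to treat conditionally i.i.d. states. By Theorem 3.2 below, the channel bounds the ratio of posterior to prior. This bound survives conditioning on any regime whose posterior probability is not negligible. It therefore yields (2) regime by regime.

**Second point.** The states contain a hidden sign, and the sender wants to give a hint about it that is right with probability $3/4$. He needs capacity only where the hint is right. At some horizons there are many independent signs, so he can average his needs. At other horizons one sign governs the whole sequence, and he needs enough capacity for the event that the hint is right everywhere.

#### 3.1.2 Implications

**Common shocks.** If states are i.i.d. given $\theta$, then $e_1=0$ and the limit is the single-letter value $V_1$. For any exchangeable sequence and continuous $f$, the limit also exists: round the de Finetti parameter to finer and finer grids and apply Lemma A.3.

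**Aperiodic chains.** With one regime, the formula of LT extends in the expected way. Call a stationary process $(\omega_t,a_t)_{t\in\mathbb Z}$ *obedient* if $a_0$ is a best reply to the law of $\omega_0$ given all the actions.

**Corollary 3.1a.** *Let $\mu$ be stationary and decomposable with the single regime $\mu$, for instance a Bernoulli process or an irreducible aperiodic chain. For generic payoffs, $\lim U_n(u_S^*)$ is the maximum of $\mathbb E\,u_S(\omega_0,a_0)$ over obedient stationary processes with state law $\mu$ and $\lim\frac1\ell I(\omega^\ell;a^\ell)\le c$.*

**Periodic chains.** The *one-constraint formula* is $\lim V_\ell$ computed with the single regime $\mu$.

**Proposition 3.1b.** *For a stationary irreducible Markov chain with positive entropy rate, the one-constraint formula equals $\lim U_n(f)$ for all continuous $f$ and all $c>0$ if and only if the chain is aperiodic.*

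### 3.2 Concavification with bounded likelihood ratios

Let $S$ be any finite state space, $\mu\in\Delta(S)$, and $F:\Delta(S)\to\mathbb R$. Let $U(F,\mu,k)$ be the supremum of the expectation of $F$ at the receiver's posterior after $k$ channel uses. Define
$$\operatorname{cav}_K F(\mu)=\sup\Big\{\sum_m\lambda_mF(\nu_m):\ \sum_m\lambda_m\nu_m=\mu,\ \ \nu_m\le K\mu\text{ for all }m\Big\}.$$

**Theorem 3.2.** *For $0<\delta<C$ and $\varepsilon>0$, there is $k_0$ such that, for all $k\ge k_0$, all $S$ and $\mu$, and all 1-Lipschitz $F$,*
$$\operatorname{cav}_{2^{k(C-\delta)}}F(\mu)-\varepsilon\ \le\ U(F,\mu,k)\ \le\ \operatorname{cav}_{2^{k(C+\delta)}}F(\mu)+\varepsilon.$$

This requires neither stationarity nor additive payoffs. The channel matters only through its capacity, and the capacity constrains each posterior rather than their average.

### 3.3 The best use of correlation

Let $\mu$ be a stationary irreducible aperiodic chain with transition matrix $P$ and entropy rate $h$. Its *redundancy* is $\rho=H(\mu^1)-h$.

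Call a splitting $(\lambda_m,\nu_m)$ of $\mu^1$ *compatible* if, for every $\ell$,
$$\mu^\ell=\sum_{m^\ell}\gamma(m^\ell)\,\nu_{m_1}\otimes\dots\otimes\nu_{m_\ell}$$
for some distribution $\gamma$ whose one-dimensional marginals are $\lambda$. The messages then carry all the correlation, and the states are independent given the messages.

Suppose that the weights are positive and that the $\nu_m$ span $\mathbb R^\Omega$. We can then choose functions $\phi_m$ on $\Omega$ with $\sum_m\phi_m(\omega)\nu_m=\delta_\omega$ and $\langle\mu^1,\phi_m\rangle=\lambda_m$. The signed measure $\gamma(m^\ell)=\mathbb E\prod_t\phi_{m_t}(\omega_t)$ has all the required properties, except possibly positivity. By the Markov property, it equals $\prod_t\langle z_t,\phi_{m_t}\rangle$, where
$$z_1=\mu^1,\qquad z_{t+1}=\frac{\sum_\omega z_t(\omega)\phi_{m_t}(\omega)P(\cdot\mid\omega)}{\langle z_t,\phi_{m_t}\rangle}. \tag{3}$$
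So the splitting is compatible if these denominators stay positive.

**Theorem 3.3.** *For all payoffs:*

1. *$\limsup U_n(u_S^*)\le V_1(u^*_S,c+\rho)$, the i.i.d. value at capacity $c+\rho$.*
2. *If a compatible splitting is feasible for $V_1(u^*_S,c+\rho)$, its payoff is at most $\liminf U_n(u_S^*)$.*
3. *A spanning splitting with positive weights is compatible whenever*
$$\max_\omega\|P(\cdot\mid\omega)-\mu^1\|_1\le\frac{\lambda_*^2}{6B^2},\qquad\text{where }\lambda_*=\min_m\lambda_m,\quad B=\max_{m,\omega}|\phi_m(\omega)|.$$

Thus, when an optimal splitting is compatible, correlation is worth exactly $\rho$ units of capacity.

## 4 Illustrating example

We return to Section 1.1. Here $\Omega=\{0,1\}$, $c=1/2$ and $\rho=1-H(\alpha)$.

### 4.1 Weak dependence

Let $0.4\le\alpha\le0.6$. By LT, Section 4, the i.i.d. value at capacity $c+\rho$ solves (1). It is approached by splittings with posteriors $p_0\in(0,0.1)$ and $p_1\downarrow7/8$.

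Take $\phi_1(\omega)=(\omega-p_0)/(p_1-p_0)$ and $\phi_0=1-\phi_1$. With $z_t=(1-z,z)$, recursion (3) becomes
$$z\mapsto\tfrac12+(1-2\alpha)(\tilde z-\tfrac12),\qquad \tilde z=\frac{z(1-p_0)}{z-p_0}\quad\text{or}\quad\tilde z=-\frac{z(1-p_1)}{p_1-z}.$$
For $z\in[0.3,0.7]$, both values of $\tilde z$ lie in $[-0.5,1.35]$. The interval $[0.3,0.7]$ is therefore invariant. It lies inside $(p_0,p_1)$, so the splittings are compatible, and Theorem 3.3 gives (1).

### 4.2 Strong dependence

For $0<\alpha\le0.11$, view the chain as being redrawn uniformly with probability $2\alpha$ at each date. The sender discloses the redraw dates and applies a nearly optimal one-shot signal to each run. The mutual information is at most $H(\mu^\ell)$, which is below $\ell/2$ for large $\ell$. Theorem 3.1, applied to continuous minorants of $u^*_S$, gives $4/7$. Bayes plausibility rules out more.

If two consecutive projects are funded, both are good with posterior probability at least $3/4$. The prior probability that both are good is $(1-\alpha)/2$, so both are funded with probability at most $2(1-\alpha)/3$. The funded share is thus at most $1/2+(1-\alpha)/3+o(1)$, which is below $0.517$ for $\alpha\ge0.95$.

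## 5 Beyond Bernoulli processes

We now construct the process of Theorem 3.1, point 2. A state is a triple $(v,s,w)$ of a *label*, a *sign* and a *bit*. The bits are i.i.d. uniform and independent of the labels and signs.

**Patterns.** Fix $\varepsilon=10^{-5}$ and $\varepsilon_j=2^{-j}\varepsilon$. Choose integers $M_j\ge2/\varepsilon_{j+1}^2$ for $j\ge0$. For each $j\ge1$, choose a fixed pattern $(g_i,b_i)_{i\le M_j^2}$, with $g_i\in\{0,\dots,1/\varepsilon_j-1\}$ and $b_i=\pm1$, such that:

- **(P1)** For $a\ne0$, among any $M_j$ consecutive indices where it is defined, $g_{i+a}-g_i$ takes each value at most $2\varepsilon_jM_j$ times.
- **(P2)** On any $M_j$ consecutive indices, $|\sum b_i|\le\varepsilon_jM_j$.
- **(P3)** The empirical distribution of the words of $j+1$ consecutive pairs is within $\varepsilon_j$ of uniform.

An i.i.d. uniform pattern has these properties with positive probability when $M_j$ is large. For (P1), each occurrence of a value has conditional probability at most $\varepsilon_j$ given the earlier ones. Hoeffding's inequality and a union bound then give (P1) and (P2). The law of large numbers gives (P3).

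**Blocks.** A *0-block* has length $\ell_0=M_0$, labels $1,2,\dots,\ell_0$, and positive signs. A *blank* has label $0$, and its sign is always positive. Put $G_j=\ell_j/M_j$ and, recursively,
$$T_j=\ell_{j-1}+2G_{j-1}/\varepsilon_j\le(1+\varepsilon_j)\ell_{j-1},\qquad \ell_j=M_j(M_j+1)T_j.$$
A *$j$-block* is a random word of length $\ell_j$, built as follows.

- It contains a *core* of $M_j^2$ consecutive slots of length $T_j$.
- The core is preceded by a number of blanks that is uniform on $\{0,\dots,M_jT_j-1\}$.
- Slot $i$ contains $2g_iG_{j-1}$ blanks, followed by an independent $(j-1)$-block whose signs are multiplied by $b_i$.
- All remaining positions are blank.

Sub-blocks fill at least a fraction $1-2\varepsilon_j$ of a $j$-block. Hence, for $J\ge j$, the $j$-blocks fill at least a fraction $1-2\varepsilon_j$ of a $J$-block, and blanks have density at most $2\varepsilon$.

**The process.** Let $\mu_{(J)}$ be the stationary process obtained by concatenating independent $J$-blocks, each multiplied by an independent uniform sign, with a uniform origin. For $J\ge j$, a window of length $n$ lies inside one $j$-block except with probability at most $2\varepsilon_j+n/\ell_j$. Given this event, its law does not depend on $J$. So $\mu_{(J)}$ converges to a stationary process. Together with the bits, this is $\mu$.

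**Payoffs.** The *target beliefs* are
$$\tfrac34\delta_{(v,s,w)}+\tfrac18\delta_{(v,-s,0)}+\tfrac18\delta_{(v,-s,1)}.$$
Let $-f(\nu)$ be the distance from $\nu$ to the nearest target. Appendix A.5 shows that $\mu$ is a K-process and that, for $c\in[0.8,0.9]$,
$$\liminf U_n(f)\le-10^{-4},\qquad\limsup U_n(f)\ge-2\cdot10^{-5}. \tag{4}$$

To obtain a finite game, let $A$ be a fine finite net of $\Delta(\Omega)$. Set $u_R(\omega,a)=2a(\omega)-\|a\|_2^2$ and $u_S(\omega,a)=f(a)$. The receiver chooses a point of $A$ nearest to his belief. So $u_S^*$ is uniformly within $10^{-5}$ of $f$, for these payoffs and for all nearby ones. Point 2 of Theorem 3.1 then follows from (4).

## 6 Conclusion

Mutual information measures the cost of persuasion when the sender can average his needs across problems. Hidden regimes prevent this averaging, and for general ergodic processes the scope for averaging can keep changing with the horizon. Three questions remain.

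1. *Closed forms.* For a general chain, our formula is a limit of finite programs with an $O(1/\ell)$ error for Lipschitz $f$. It is not a closed form. The problem contains the rate-distortion problem for Markov sources.
2. *Other processes.* Being Bernoulli is sufficient for convergence and being a K-process is not. We do not identify the exact class.
3. *Timing.* We have not treated receivers who must act while the states unfold.

## A Appendix

We may add hidden variables to the state without changing the value, because the sender can draw them from their conditional law. A 1-Lipschitz function of beliefs has oscillation at most 1, so we may take its values in $[0,1]$.

### A.1 Preliminary lemmas

**Lemma A.1.** *If two joint laws $P,P'$ of a state and a message are within $\eta$, the expectations of a 1-Lipschitz function of the posterior differ by at most $3\eta$.*

*Proof.* By the triangle inequality, $\sum_mP(m)\|P(\cdot|m)-P'(\cdot|m)\|\le2\eta$. Replacing the weights $P(m)$ by $P'(m)$ costs at most $\eta$. ∎

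**Lemma A.2.** *Let $P$ be a joint law with state marginal $\mu$, let $q$ be a distribution on messages, and let $0<\eta<1/2$. Suppose that a measure $P'\le P$ has mass at least $1-\eta$ and satisfies $P'(\omega,m)\le K\mu(\omega)q(m)$. Then some joint law with state marginal $\mu$ is within $2\eta$ of $P$ and has all its posteriors at most $(K/\eta+1)\mu$.*

*Proof.* Delete from $P'$ the messages with $P'(m)<\eta q(m)$. The resulting measure $P''$ has mass at least $1-2\eta$. Let $\lambda$ be its normalized message marginal, and put $R(\omega)=\mu(\omega)-\sum_mP''(\omega,m)$.

The law $P''(\omega,m)+\lambda_mR(\omega)$ has marginals $\mu$ and $\lambda$. Both it and $P$ dominate $P''$, so they are within $2\eta$. Its posteriors are $P''(\cdot,m)/\lambda_m+R\le(K/\eta+1)\mu$. ∎

**Lemma A.3.** *If $f$ is $L$-Lipschitz, the values $U_n(f)$ under two priors differ by at most $L$ times their $\bar d$ distance.*

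*Proof.* Fix a coupling $(\omega^n,\omega'^n)$. A sender who observes $\omega^n$ can draw $\omega'^n$ and use any strategy designed for it. The posteriors on $\omega_t$ and $\omega_t'$ are within $\mathbb P(\omega_t\ne\omega'_t\mid y^k)$. Average over $t$ and $y^k$, and then exchange the roles of the priors. ∎

We also use continuity in capacity. Mixing a scheme that is feasible at $c+\delta$ with an uninformative message of weight $\delta/(c+\delta)$ makes it feasible at $c$. Hence
$$0\le V_\ell(f,c+\delta)-V_\ell(f,c)\le(\sup f-\inf f)\,\delta/c. \tag{5}$$

### A.2 Proof of Theorem 3.2

**Lower bound.** Take a splitting with $\nu_m\le K\mu$, where $K=2^{k(C-\delta)}$. For large $k$, Shannon's theorem provides a code with $N=\lceil2^{k(C-\delta/2)}\rceil$ words and error probability at most $\eta$.

Draw $m_1,\dots,m_N$ independently from $\lambda$, and put $\bar\nu=\frac1N\sum_i\nu_{m_i}$. Since $\mathbb E\,\nu_m(\omega)^2\le K\mu(\omega)^2$, we have
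$$\mathbb E\|\bar\nu-\mu\|\le\tfrac12\sqrt{K/N}.$$

Consider an ideal law in which an index $i$ is uniform, the state has law $\nu_{m_i}$, and the $i$-th codeword is sent. The posterior is within the conditional error probability of $\nu_{m_{\hat\imath}}$, where $\hat\imath$ is the decoded index. The ideal payoff is therefore at least $\frac1N\sum_iF(\nu_{m_i})-2\eta$.

Let the sender draw $i$ from its ideal conditional law given the state, arbitrarily where $\bar\nu$ vanishes. The resulting joint law is within $\|\bar\nu-\mu\|$ of the ideal one. By Lemma A.1, some realization of $m_1,\dots,m_N$ gives him at least
$$\sum_m\lambda_mF(\nu_m)-2\eta-\tfrac32\sqrt{K/N}.$$
Since $K/N\to0$, the bound follows.

**Upper bound.** Let $q$ be the capacity-achieving output distribution. It satisfies $D(Q(\cdot|x)\|q)\le C$ for every input $x$ (Gallager, 1968, Theorem 4.5.1). By Chebyshev's inequality, for large $k$ and every $x^k$, the event
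$$Q^k(y^k|x^k)\le2^{k(C+\delta/2)}q^k(y^k)$$
has probability at least $1-\eta$.

Given any strategy, let $P'$ be the joint measure of state and output restricted to this event. Lemma A.2 applies with $K=2^{k(C+\delta/2)}$. For large $k$, it gives a splitting whose posteriors are at most $2^{k(C+\delta)}\mu$. By Lemma A.1, the payoff changes by at most $6\eta$. ∎

We record two consequences.

**Lemma A.4.**

*(a) Let $c'<c$. Suppose that, for each $n$, a signal $m$ and a distribution $q$ satisfy $\mathbb P(m\mid\text{state})\le2^{nc'}q(m)$ with probability tending to one. Then, for Lipschitz $f$, the sender can obtain the payoff of this signal up to $o(1)$.*

*(b) Let a stationary ergodic process on $\Omega$ have entropy rate $h$, and let $\tau<1/2$ satisfy $c+H(\tau)+\tau\log|\Omega|<h$. Then, for any strategies and any guesses $\hat\omega^n(y^k)$, we have $\mathbb P(d(\omega^n,\hat\omega^n)\le\tau)\to0$.*

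*Proof.* (a) Combine Lemmas A.1 and A.2 with the lower bound in Theorem 3.2.

(b) Fix a small $\delta>0$, and let $E$ be the set of sequences of probability at most $2^{-n(h-\delta)}$. By the Shannon–McMillan theorem, $\mu^n(E)\to1$. Let $F(\nu)$ be the largest mass that $\nu$ gives to the intersection of $E$ with a ball of radius $\tau$. This function is 1-Lipschitz. A ball has at most $2^{n(H(\tau)+\tau\log|\Omega|)}$ elements, so $F(\nu)\to0$ uniformly over $\nu\le2^{n(c+\delta)}\mu^n$. Apply the upper bound in Theorem 3.2. ∎

### A.3 Proof of Theorem 3.1, point 1, and of Lemma 2.2

#### A.3.1 Conditionally i.i.d. states

Assume $\mu^n=\sum_\theta\pi(\theta)(\mu_\theta^1)^{\otimes n}$, and let $f$ be 1-Lipschitz. We add $\theta$ to the state and prove that $U_n(f)\to V_1(f,c)$.

**Lower bound.** Fix $c'<c$, a splitting $\pi=\sum_i\alpha_i\pi_i$, and for each $i$ a pooling scheme $(\lambda^i,\nu^i)$ that is feasible at $c'$. Draw the variables in the following order:

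1. $i$ from $\alpha$, and then $\theta$ from $\pi_i$;
2. $m_1,\dots,m_n$ i.i.d. from $\lambda^i$, independently of $\theta$;
3. each $\omega_t$ independently from $\nu^i_{\theta,m_t}$.

By (2), the state has the correct law. Given the signal $(i,m^n)$, the belief on $\omega_t$ is $\sum_\theta\pi_i(\theta)\nu^i_{\theta,m_t}$. The logarithm of the ratio of posterior to prior is
$$\log\frac{\pi_i(\theta)}{\pi(\theta)}+\sum_t\log\frac{\nu^i_{\theta,m_t}(\omega_t)}{\mu^1_\theta(\omega_t)}.$$
Given $(i,\theta)$, the summands are i.i.d. with mean at most $c'$. Apply Lemma A.4(a), with $q$ the law of the signal and any rate between $c'$ and $c$. Then let $c'\uparrow c$ and use (5).

**Upper bound.** By Theorem 3.2, it suffices to consider splittings whose posteriors $\nu$ are at most $2^{n(c+\delta)}$ times the prior. Let $\pi_\nu$ be the marginal of $\nu$ on $\Theta$. Let $\nu_{\theta,t}$ be the law of $\omega_t$ under $\nu$ given $\theta$, and let $\bar\nu_\theta=\frac1n\sum_t\nu_{\theta,t}$.

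Call $\theta$ *good* for $\nu$ if $\pi_\nu(\theta)\ge\eta$ and $\|\bar\nu_\theta-\mu^1_\theta\|\le\eta$. Note that $\bar\nu_\theta$ is the conditional expectation of the empirical distribution of the states. The law of large numbers and Jensen's inequality show that, for large $n$, the realized regime is bad with probability at most $2|\Theta|\eta$.

For good $\theta$, we have $\nu(\cdot|\theta)\le\eta^{-1}2^{n(c+\delta)}(\mu^1_\theta)^{\otimes n}$. Relative entropy with respect to a product measure is superadditive, so for large $n$,
$$\frac1n\sum_tD(\nu_{\theta,t}\|\mu^1_\theta)\le c+2\delta.$$
For bad $\theta$, replace every $\nu_{\theta,t}$ by $\mu^1_\theta$. This moves each of the receiver's beliefs by at most $\pi_\nu(\text{bad})$.

Let $\mu_*$ be the smallest positive entry of the $\mu^1_\theta$, and put $\eta'=\eta/\mu_*$. Then $(1-\eta')\bar\nu_\theta\le\mu_\theta^1$. Use the dates $t$ as messages, each with weight $(1-\eta')/n$. Add one message of weight $\eta'$ with beliefs
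$$\big(\mu^1_\theta-(1-\eta')\bar\nu_\theta\big)/\eta'.$$
The first condition in (2) now holds. The information in each regime is at most $c+2\delta+\eta'\log(1/\mu_*)$, which is at most $c+3\delta$ for small $\eta$.

The payoff at $\nu$ is therefore at most $W_1(\pi_\nu)+\eta'+\pi_\nu(\text{bad})$, with $W_1$ computed at capacity $c+3\delta$. The beliefs $\pi_\nu$ average to $\pi$, so
$$\limsup U_n(f)\le V_1(f,c+3\delta)+\eta'+2|\Theta|\eta.$$
Let $\eta\to0$ and then $\delta\to0$.

#### A.3.2 Decomposable processes

Apply the preceding result to the alphabet $\Omega^\ell$, with the payoff $\nu\mapsto\frac1\ell\sum_tf(\nu_t)$ and capacity $\ell c$. An incomplete last block affects the value by $O(\ell/n)$. So the value under $\mu^{n,\ell}$ tends to $V_\ell(f,c)$. By Lemma A.3,
$$\limsup_n|U_n(f)-V_\ell(f,c)|\le Le_\ell.$$
Since $e_\ell\to0$, both sequences converge to a common limit $\Phi(f)$. Uniform approximation extends this to continuous $f$.

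#### A.3.3 Generic payoffs

For the receiver's payoff $u_R+su_S$, let $f_s^-$ and $f_s^+$ be the sender's payoffs under his worst and best tie-breaking rules. They are lower and upper semicontinuous, respectively. Adding two optimality inequalities shows that $f^+_s\le f^-_{s'}$ for $s<s'$. By Hahn's insertion theorem, a continuous function lies between these two.

With $\varphi$ ranging over continuous functions, define
$$\underline\Phi(s)=\sup_{\varphi\le f_s^-}\Phi(\varphi),\qquad\overline\Phi(s)=\inf_{\varphi\ge f_s^+}\Phi(\varphi).$$
Then $\underline\Phi(s)\le\overline\Phi(s)\le\underline\Phi(s')$ for $s<s'$. The open intervals $(\underline\Phi(s),\overline\Phi(s))$ are thus disjoint, and all but countably many are empty. When the interval is empty, monotonicity in $f$ implies that $U_n(f_s^\pm)$ and $V_\ell(f_s^\pm,c)$ all have the same limit. ∎

#### A.3.4 Proof of Lemma 2.2

For a Bernoulli process, recompute each block of states after resampling the underlying i.i.d. variables outside that block, independently across blocks. The new blocks are i.i.d. with law $\mu^\ell$. The function that defines the process can be approximated in probability by functions of finitely many coordinates. So states far from the ends of their block rarely change, and $e_\ell\to0$.

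For a hidden Markov chain, let $p$ be a common multiple of the periods of the recurrent classes. The regimes are the recurrent classes of $P^p$ that are reached with positive probability, and $\pi$ gives their absorption probabilities. The process $\mu_\theta$ starts from the invariant law of $P^p$ on $\theta$.

At the start of each block after absorption in $\theta$, start a second chain from this invariant law. Run the two chains independently until they meet, and together afterwards. Since $P^p$ is irreducible and aperiodic on $\theta$, the expected meeting time is bounded. For blocks that start before absorption, use independent draws from $\mu_\theta^\ell$. Given $\theta$, the new blocks are i.i.d. with law $\mu_\theta^\ell$. Hence $e_\ell=O(1/\ell)$. ∎

### A.4 Proofs for Sections 3.1.2 and 3.3

#### A.4.1 Proof of Corollary 3.1a

Let $f^+$ be the payoff under favorable tie-breaking. By A.3.3, it suffices to identify $\lim V_\ell(f^+,c)$.

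Take a feasible obedient process and restrict it to $\ell$ dates. It remains obedient, because the set of beliefs at which an action is optimal is convex. Its information is at most $\ell(c+o(1))$. By (5), its payoff is at most $\liminf V_\ell(f^+,c)$.

Conversely, take nearly optimal splittings of length $\ell$, and replace their messages by recommended actions. Concatenate independent copies and choose a uniform origin. Take a weak limit of these stationary processes along a sequence that attains $\limsup V_\ell(f^+,c)$. The limit has state law $\mu$ and the desired payoff. It is obedient, because obedience is a family of weak linear inequalities on finite-dimensional laws.

Let $h$ be the entropy rate of $\mu$. Each approximating process has conditional entropy rate at least $H(\mu^\ell)/\ell-c\ge h-c$. By subadditivity, it satisfies $H(\omega^n|a^n)\ge n(h-c)$ for every $n$. This inequality passes to the limit, whose information rate is therefore at most $c$. ∎

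#### A.4.2 Proof of Proposition 3.1b

The aperiodic case follows from Theorem 3.1. Suppose the period is $p\ge2$, and fix $c\in(3h/4,h)$. For a state $\omega$, let $\nu^\omega$ put mass $3/4$ on $\omega$ and spread mass $1/4$ over the next cyclic class, proportionally to $\mu^1$. Set $f(\nu)=-\min_\omega\|\nu-\nu^\omega\|$.

Draw a message $m^\ell$ from $\mu^\ell$. With probability $3/4$, set $\omega^\ell=m^\ell$. Otherwise, draw a fresh path conditioned to be one class ahead of $m^\ell$. Then $\omega^\ell$ has law $\mu^\ell$ and the beliefs are $\nu^{m_t}$. Moreover,
$$I(\omega^\ell;m^\ell)\le\tfrac34H(\mu^\ell)+\tfrac14\log p.$$
So the one-constraint formula gives $0$.

Now take a strategy with payoff $-\eta$. Let $\nu^{\hat\omega_t}$ be the target nearest to the belief at date $t$, and let $\eta_t$ be its distance. Let $\theta$ be the phase and $\hat\theta$ its most likely value given $y^k$. Then $\mathbb P(\theta=\hat\theta)\ge3/4-\eta$.

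If $\eta_t<1/4$, the class of $\hat\omega_t$ is the one predicted by $\hat\theta$. The target gives no mass to the other states in that class. Hence, in all cases,
$$\mathbb P(\theta=\hat\theta,\ \omega_t\ne\hat\omega_t\mid y^k)\le4\eta_t.$$
By Markov's inequality, $\mathbb P(d(\omega^n,\hat\omega^n)\le\tau)\ge3/4-\eta-4\eta/\tau$. For small $\tau$, Lemma A.4(b) bounds $\eta$ away from zero. Thus $\lim U_n(f)<0$. ∎

#### A.4.3 Proof of Theorem 3.3

1. Every strategy satisfies $\sum_tH(\omega_t|y^k)\ge H(\mu^n)-kC\ge nh-kC$. With $t$ uniform, the message $(y^k,t)$ therefore splits $\mu^1$ with information at most $\rho+kC/n$. Apply (5).

2. The splitting of $\mu^\ell$ given by $\gamma$ has information $H(\mu^\ell)-\ell\sum_m\lambda_mH(\nu_m)\le\ell(c+o(1))$. Apply (5) and Theorem 3.1 to continuous minorants of $u_S^*$ that approach it at the beliefs $\nu_m$.

3. Suppose $\|z_t-\mu^1\|_1\le\lambda_*/(2B)$, which is at most $1/2$. Then the denominator in (3) is at least $\lambda_*/2$. So $z_{t+1}$ combines the rows of $P$ with coefficients that sum to one and have $\ell_1$ norm at most $3B/\lambda_*$. The hypothesis gives $\|z_{t+1}-\mu^1\|_1\le\lambda_*/(2B)$. By induction, all the denominators are positive. ∎

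### A.5 Proof of Theorem 3.1, point 2

#### A.5.1 The process is a K-process

Fix a window of length $n$ that starts after date $\ell_j$, and work under $\mu_{(J)}$ with $J\ge j$. Condition on everything except the internal randomness of the $j$-block in which the window starts, if there is one. Such a block begins after date $0$, so the conditioning determines the past.

Outside an event of probability $O(\varepsilon_j+n/\ell_j)$, the window lies in a $j$-block, at distance at least $M_jT_j$ from its ends. The random shift then places it uniformly among $M_jT_j$ consecutive positions of the core. Up to a fraction $1/M_j$, these positions fill $M_j$ consecutive slots, whose signs are balanced by (P2).

The conditional law of the window is therefore within $O(\varepsilon_j+n/\ell_{j-1})$ of its law under $\mu_{(j-1)}$. The same bound holds in expectation given any finite part of the past, uniformly in $J$. It thus holds under $\mu$, and it is unaffected by the independent bits. Letting $j\to\infty$ shows that the remote past is independent of every finite window, and hence trivial.

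#### A.5.2 Labels determine signs

A nonblank position of a $j$-block has an *address*: its slot indices at levels $j,\dots,1$, followed by its label. The address determines the sign, up to the overall sign of the block.

Place any two realizations of a $j$-block on the integers. A *false match* is a position at which both are nonblank, with equal labels but different addresses.

**Lemma A.5.** *An interval $I$ contains at most $5(\varepsilon_1+\dots+\varepsilon_j)|I|+3G_j$ false matches.*

*Proof.* For $j=0$ there are none. Observe that two $j$-blocks displaced by at least $G_j$ share no address at any position. This is clear for $j=0$. For $j\ge1$ it holds because slots with equal indices are then disjoint.

Assume the claim for $j-1$. At most $N=|I|/T_j+2$ slots of the first block meet $I$. Slot $i$ meets slot $i+a$ of the second block for at most two values of $a$, which do not depend on $i$.

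Call such a pair of sub-blocks *exceptional* if $a\ne0$ and their displacement is less than $G_{j-1}$. In any other pair, each false match is also a false match at level $j-1$. We apply the induction hypothesis to the overlaps of these pairs with $I$, which are disjoint intervals.

For fixed $a\neq0$, the displacement is a constant plus $2G_{j-1}(g_{i+a}-g_i)$. So exceptional pairs all have the same value of $g_{i+a}-g_i$. By (P1), there are at most $2\varepsilon_jN+M_j$ of them for each $a$.

The number of false matches is therefore at most
$$5(\varepsilon_1+\dots+\varepsilon_{j-1})|I|+6NG_{j-1}+2(2\varepsilon_jN+M_j)T_j.$$
Since $6G_{j-1}\le\varepsilon_jT_j$, the last two terms sum to at most $5\varepsilon_j|I|+3G_j$. ∎

#### A.5.3 Horizons with a low payoff

Let $n=\lceil\ell_j/\sqrt{M_j}\rceil$. With probability $1-o(1)$, the labels and signs form a subword of a signed $j$-block. For two such words, $s_ts'_t$ is constant on the positions with equal addresses. Every other position is a blank, a disagreement of labels, or a false match. Since $G_j/n\to0$, any coupling of two copies of $\mu^n$ satisfies, for large $j$,
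$$\mathbb E\min_\pm d(s,\pm s')\le\mathbb E\,d(v,v')+7\varepsilon+o(1)\le\mathbb E\,d(v,v')+\eta, \tag{6}$$
where $\eta=10^{-4}$.

Suppose that a strategy yields at least $-\eta$. Let $(\hat v_t,\hat s_t,\hat w_t)$ index the target nearest to the belief at date $t$. Draw $(v',s')$ from the receiver's posterior, independently of the true state given $y^k$. Then $\mathbb E\,d(v,v')\le2\eta$.

Let $\zeta=\pm1$ minimize $d(s,\zeta s')$, and put $\beta=\mathbb E[\zeta\mid y^k,v',s']$. By (6) and conditional independence,
$$\mathbb E\,\frac1n\sum_t\big|\mathbb E[s_t|y^k]-\beta s'_t\big|\le6\eta.$$
Under a target belief the sign has mean $\hat s_t/2$. Hence
$$\mathbb E\,\frac1n\sum_t|\beta s'_t-\hat s_t/2|\le8\eta.$$
A summand is at least $1/2$ whenever $\operatorname{sign}(\beta)s'_t\ne\hat s_t$, with $\operatorname{sign}(0)=1$. The pairs $(s',y^k)$ and $(s,y^k)$ have the same law. So $\xi=d(s,\hat s)$ satisfies
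$$\mathbb E\min(\xi,1-\xi)\le16\eta.$$

The targets give two further bounds. First, $\mathbb E\,\xi\le1/4+\eta$, so $\mathbb P(\xi\le1/2)\ge1/2-2\eta$. Second, the fraction $\xi'$ of dates with $s_t=\hat s_t$ and $w_t\ne\hat w_t$ has mean at most $\eta$.

On the event $\xi\le1/2$, we have $d(w,\hat w)\le\min(\xi,1-\xi)+\xi'$. By Markov's inequality,
$$\mathbb P\big(d(w,\hat w)\le0.01\big)\ge\tfrac12-2\eta-1700\,\eta>0.3.$$
This contradicts Lemma A.4(b) applied to the bits, since $c+H(0.01)+0.01<1$. The first inequality in (4) follows.

#### A.5.4 Horizons with a high payoff

Let $n=j\ell_{j-1}$. With probability $1-o(1)$, the window lies in the core of a $j$-block, where it meets at most $j+1$ slots. By (P3), its law is within $o(1)$ of the law obtained from a uniform offset and independent slots with uniform $(g_i,b_i)$. By Lemma A.3, we may use this law, with these hidden variables included in the state.

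Consider the following signal.

- It discloses the offset, the $g_i$, and the sub-blocks before their multiplication by $b_i$.
- Independently for each slot, with probability $3/4$, it reports $b_i$ and the true bits of the slot.
- Otherwise it reports $-b_i$ and fresh uniform bits.

The belief at every nonblank position is then a target. The payoff is thus at least $-2\varepsilon-o(1)$.

Let $N_j$ be the number of realizations of a $j$-block. We have $N_0=1$ and
$$\frac{\log N_j}{\ell_j}\le\frac{\log N_{j-1}}{\ell_{j-1}}+\frac{\log\ell_j}{\ell_j}\le\frac{\log N_{j-1}}{\ell_{j-1}}+\varepsilon_j,$$
so $\log N_j\le\varepsilon\ell_j$.

Let $q$ be uniform on the signals, and let $n'$ be the number of positions in truthfully reported slots. Then
$$\log\frac{\mathbb P(m\mid\text{state})}{q(m)}\le\log T_j+(j+1)\log\frac{2N_{j-1}}{\varepsilon_j}+n'.$$
By the law of large numbers, $n'/n\to3/4$ in probability. The right side is therefore at most $(3/4+\varepsilon+o(1))n$ with probability tending to one. Since $c\ge0.8$, Lemma A.4(a) gives the second inequality in (4). ∎
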